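\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\let\ge=\geqslant
\let\le=\leqslant
\let\emptyset=\varnothing

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Wr}{\mathbin{\mathrm{Wr}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{Infinite Permutation Groups with Equally Many Orbits on
  $k$-Sets and $(k+1)$-Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We consider Cameron's question of which infinite permutation groups
  have the same finite number of orbits on $k$-sets as on
  $(k+1)$-sets, and show that every primitive group with this property
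  is transitive on $(k-1)$-sets.  Known examples show that $k-1$
  cannot be replaced by~$k$.  It follows that the sequence counting
  the orbits of a primitive oligomorphic group on finite sets is
  strictly increasing once it has left the value~$1$, except that its
  first value greater than~$1$ may be taken twice.  The proof uses
  only the rank of set-inclusion matrices, Ramsey's theorem and a
  fixed-point argument.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that a group~$G$ acts on an infinite set~$\Omega$, and write
$n_k$ for the number of its orbits on $k$-element subsets.  We call~$G$
\emph{$k$-homogeneous} if $n_k=1$.  Extending a theorem of Livingstone
and Wagner~\cite{LW} on finite groups, Cameron~\cite{C76} showed that
$n_k\le n_{k+1}$ for all~$k$, and in~\cite{C78,C81} he took up the
question of when $n_k=n_{k+1}<\infty$.

In the second of these papers, he introduced a graded algebra~$A(G)$
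whose homogeneous components have dimensions~$n_k$.  He conjectured
that, in the absence of finite orbits, $A(G)$ is an integral domain
and a certain element~$\eps$ of degree one is prime.
Gilbey~\cite{Gilbey} proved both conjectures for certain classes of
oligomorphic groups, giving the question of equality as the motivation
but leaving it aside.  Pouzet~\cite{Pouzet} later proved the first
conjecture in general.  Here we attack the question of equality
directly, and use neither conjecture.  Our result is:

\begin{theorem}
  \label{thm:main}
  Let $G$ act on an infinite set~$\Omega$, and suppose that
  $n_k=n_{k+1}<\infty$, where $k\ge1$.  Then one of the following
  holds.
  \begin{enumerate}
  \item $G$ preserves a non-empty set of at most~$k$ points and is
    $(k+1)$-homogeneous on its complement.
  \item $k$ is even, and $G$ is transitive and preserves a partition
    of~$\Omega$ into two blocks or into blocks of size two.
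  \item $G$ is $(k-1)$-homogeneous, and $n_k\le k+1$.
  \end{enumerate}
  In particular, if $G$ is primitive, then it is $(k-1)$-homogeneous.
\end{theorem}

The intransitive and imprimitive alternatives go back to Cameron (see
\cite{C78,C81} and \cite[sect.~3.5]{CameronBook}), and we claim no
novelty for them, although our argument reproves them.  The new
assertion is the one about primitive groups.  The closest earlier work
is in these same sources and in the paper of Cameron and
Thomas~\cite{CT}; to our knowledge, no degree of homogeneity growing
with~$k$ had been obtained.  For the corresponding question about
finite groups, see Bundy and Hart~\cite{BH}.

The theorem has the following immediate consequence.

\begin{corollary}
  \label{cor:strict}
  Let $G$ be a primitive group on an infinite set, with every~$n_k$
  finite and not all of them equal to~$1$.  If $t$ is least with
  $n_t>1$, then
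  $$1=n_{t-1}<n_t\le n_{t+1}<n_{t+2}<n_{t+3}<\dotsb.$$
\end{corollary}

The one weak inequality cannot be made strict, as we recall in
section~\ref{sec:examples}.  Macpherson~\cite{Macpherson} proved that
these sequences grow at least exponentially (see also
Simon~\cite{Simon}), but a lower bound of that kind does not prevent a
sequence from repeating infinitely many of its values.  Primality
of~$\eps$ implies that $\{\,i:n_i>n_{i-1}\,\}$ is closed under
addition.  The corollary determines this set completely, apart from
the single number~$t+1$.

In section~\ref{sec:tight}, we turn the equality $n_k=n_{k+1}$ into a
property of a colouring, which passes to all large subsets
of~$\Omega$.  A transitive group which is not $(k-1)$-homogeneous
preserves a non-trivial hypergraph with edges of size $t<k$.  The case
in which $t-1$ points lie in only finitely many edges is quickly
settled in section~\ref{sec:steiner}.  Otherwise, Ramsey's theorem
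supplies non-trivial subhypergraphs built from two or three classes of
interchangeable points.  We describe these in section~\ref{sec:boxes},
and in section~\ref{sec:blocks} we fit them together to obtain two
blocks of imprimitivity.  The last two sections deal with intransitive
groups and with the groups in~(iii), which we do not classify.

\section{The graded algebra and tight colourings}
\label{sec:tight}

The component $V_i(G)$ of $A(G)$ is the space of $G$-invariant
functions from the $i$-subsets of~$\Omega$ to~$\mathbb{Q}$.  The only
part of the multiplication which we need is multiplication by~$\eps$.
This makes sense for any function~$f$ on $i$-sets, and is given by
$$(\eps f)(Z)=\sum_{x\in Z}f(Z-x)\qquad(|Z|=i+1).$$
(We write $Z-x$ and $Z+x$ for the removal and addition of a point.)
We use the theorem of Gottlieb~\cite{Gottlieb} and
Kantor~\cite{Kantor} in the following form.

\begin{proposition}
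  \label{prop:kantor}
  If $X$ is a finite or infinite set with $|X|\ge2i+1$, then $\eps$ is
  injective on the functions on $i$-subsets of~$X$.
\end{proposition}

From now on, we assume that $n_k=n_{k+1}<\infty$, so that
$\eps V_k(G)=V_{k+1}(G)$.  We call a set \emph{large} if it has at
least $2k+1$ points.

\begin{defn}
  Suppose that the $k$-sets and the $(k+1)$-sets of~$\Omega$ are
  coloured with finitely many colours, and let $C_i$ be the space of
  functions on $i$-sets which depend only on the colour.  The
  colouring is \emph{tight} if $\eps C_k=C_{k+1}$.  The \emph{type} of
  a $(k+1)$-set is the multiset of colours of its $k$-subsets.
\end{defn}

Thus the colouring by orbits is tight.  The comparison of colours with
types by means of Proposition~\ref{prop:kantor} is an idea of
Cameron's; see \cite[Lemma~4.3]{Gilbey}.  We write multisets
additively, with $a\cdot c$ standing for $a$~copies of the colour~$c$.

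Given $k+1$ disjoint ordered pairs $(x_i,y_i)$ of points, the
$2^{k+1}$ sets which consist of one point from each pair are the
\emph{vertices} of a \emph{cube}.  A vertex is even or odd according
to the number of points~$y_i$ in it.

\begin{lemma}
  \label{lem:tight}
  A tight colouring has the following properties.
  \begin{enumerate}
  \item Two $(k+1)$-sets have the same colour if and only if they have
    the same type.
  \item For any family of large subsets of~$\Omega$, the number of
    colours of $k$-sets occurring in members of the family equals the
    number of types occurring in them.
  \item In any cube, each type occurs equally often among the even and
    the odd vertices.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The multiplicity of a given colour in the type is a function in
  $\eps C_k$, and these functions span $\eps C_k=C_{k+1}$.  This
  gives~(i).  For~(ii), restrict all functions to those sets which lie
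  in a member of the family.  Then $\eps$ maps the restriction
  of~$C_k$ onto that of~$C_{k+1}$, and does so injectively by
  Proposition~\ref{prop:kantor}, so the two have equal dimension.
  For~(iii), the characteristic function of a type has the
  form~$\eps f$.  Its alternating sum over the cube vanishes, since
  any $k$-subset of a vertex lies in exactly two vertices, one even
  and one odd.
\end{proof}

\emph{Until the end of section~\ref{sec:blocks}, we assume that $G$ is
  transitive but not $(k-1)$-homogeneous.}  We must show that
alternative~(ii) of Theorem~\ref{thm:main} holds.

Let $t$ be least with $n_t>1$, so that $2\le t\le k-1$.  By Ramsey's
theorem, there is an infinite set~$\Omega_0$ all of whose $t$-subsets
lie in one orbit.  We call the $t$-sets outside this orbit
\emph{edges}.  An isomorphism between subsets of~$\Omega$ will mean an
isomorphism of the induced hypergraphs, and similarly for
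automorphisms.  Let $E(X)$ be the number of edges contained in a
finite set~$X$.

\begin{lemma}
  \label{lem:count}
  Let $t\le j\le k$.  A permutation of a large set which preserves the
  value of~$E$ on all $j$-subsets is an automorphism.
\end{lemma}

\begin{proof}
  If $\chi$ is the characteristic function of the edges, then the
  restriction of~$E$ to $j$-sets is $\eps^{j-t}\chi/(j-t)!$.  Now
  apply Proposition~\ref{prop:kantor}.
\end{proof}

The orbits of~$G$ need not respect the symmetries of a subhypergraph,
so we pass to a coarser colouring which does.  Give two $k$-sets, or
two $(k+1)$-sets, the same colour whenever one is carried to the other
by an isomorphism between \emph{large} subsets of~$\Omega$, and take
the transitive closure of this relation.  We call the result the
\emph{local colouring}.  Each colour class is a union of orbits, and
sets of the same colour are isomorphic.

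\begin{lemma}
  \label{lem:local}
  The local colouring is tight.
\end{lemma}

\begin{proof}
  Clearly $\eps C_k\subseteq C_{k+1}$.  If $f\in C_{k+1}$, then
  $f\in V_{k+1}(G)$, so $f=\eps f'$ for some $f'\in V_k(G)$.  Let
  $\theta\colon X\to X'$ be an isomorphism between large sets.  On the
  subsets of~$X$, we have $\eps(f'-f'\circ\theta)=f-f\circ\theta=0$,
  and so $f'=f'\circ\theta$ by Proposition~\ref{prop:kantor}.  Hence
  $f'\in C_k$.
\end{proof}

Colours and types will refer to the local colouring until the end of
section~\ref{sec:blocks}.

For a $(t-1)$-set~$T$, let $R(T)$ be the set of points~$x\notin T$ for
which $T+x$ is an edge.  As $G$ is $(t-1)$-homogeneous, $R(T)$ is
non-empty and its cardinality does not depend on~$T$.  Its complement
is infinite, as we see by taking $T\subset\Omega_0$.  The proof now
divides according to whether $R(T)$ is finite, as in a Steiner system,
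or infinite.

\section{The Steiner-like case}
\label{sec:steiner}

\begin{proposition}
  \label{prop:steiner}
  If the sets $R(T)$ are finite, then $k$ is even and $G$ preserves a
  partition into blocks of size two.
\end{proposition}

\begin{proof}
  We can enlarge any finite set~$Z$ one point at a time, at each stage
  avoiding $R(T)$ for every $(t-1)$-subset~$T$ of the current set.
  None of the added points then lies in an edge of the enlarged set;
  we call them \emph{free} points.

  Say that a non-empty finite set is \emph{covered} if it is a union
  of edges.  There is no covered set~$Z$ of size $k+1$.  For if we
  pair the points of~$Z$ with $k+1$ free points, then $Z$ is the only
  covered vertex of the resulting cube, contrary to
  Lemma~\ref{lem:tight}(iii).

  On the other hand, if $Z$ is covered and $2\le i\le t$, then there
  is a covered set of size $|Z|+i$.  To see this, let $T$ consist of
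  $t-i$ points of~$Z$ and $i-1$ free points, and pick $x\in R(T)$.
  The edge $T+x$ contains a free point, so $x\notin Z$, and
  $Z\cup(T+x)$ is the required set.

  If $t\ge3$, then starting from one edge, we obtain covered sets of
  every size from $t+2$ upwards, including $k+1$.  Therefore $t=2$.
  There are then covered sets of every positive even size, so $k$ is
  even.  There is no covered $3$-set, since this would yield one of
  size $k+1$.  Thus distinct edges are disjoint, and the edges form
  the required partition.
\end{proof}

\section{The remaining case (I): Boxes}
\label{sec:boxes}

In this section and the next, we assume that the sets $R(T)$ are
infinite.

\subsection{Definitions and notation}

The following notion is a finite version of the monomorphic
decompositions of Pouzet and Thi\'ery~\cite{PT}.  Ramsey's theorem is
used to produce similar structures in~\cite{Pouzet}.

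\begin{defn}
  Let $F\subset\Omega$ be finite.  A \emph{box over~$F$} is a sequence
  $(P_1,\dotsc,P_r)$ of large finite sets, called its \emph{parts},
  which are disjoint from~$F$ and from each other, such that every
  permutation of any one part is an automorphism of
  $F\cup P_1\cup\dotsb\cup P_r$.  Its \emph{width} is the least size
  of a part.
\end{defn}

A box remains a box if we discard parts, shrink parts to large
subsets, or replace $F$ by a subset.  The product form of Ramsey's
theorem \cite[sect.~5.1]{GRS} gives the following, which we refer to
as \emph{shrinking}: given $r$, $|F|$ and $M\ge2k+1$, there is an~$M'$
such that any $r$ sets of size at least~$M'$ have subsets which form a
box over~$F$ of width~$M$.  (First pass to subsets which are disjoint
from~$F$ and from each other.)

For $W\subseteq F$, we write $(W;a_1,\dotsc,a_r)$ for a set consisting
of~$W$ and $a_i$ points of~$P_i$ for each~$i$.  Neither the number of
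edges in this set nor its colour, when it has one, depends on the
choice of points.  We say that $W$ is \emph{active} on the box if the
$t$-sets of the form $(W;a_1,\dotsc,a_r)$ include both edges and
non-edges.  This property is unaffected by shrinking.

A $(t-1)$-set~$T$ is active on two-part boxes of arbitrarily large
width: shrink a subset of~$R(T)$ and a subset of its complement.  Let
$u$ be the least size of a set which is active on boxes with at most
three parts and of arbitrarily large width.  Then $u\le t-1$, so
\emph{every} $u$-set has this property.  For the same reason, there is
an~$M_0$ such that no set of size less than~$u$ is active on a box with
at most three parts and of width at least~$M_0$.  We put
$$L=k-u.$$

\subsection{Two parts}

\begin{lemma}
  \label{lem:two}
  Let $|F|=u$, and let $(P,Q)$ be a box over~$F$ of width at
  least~$M_0$ on which $F$ is active.  Then $L$ is even, say $L=2m$.
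  If $c(a)$ is the colour of $(F;a,L-a)$, then $c(a)=c(L-a)$, and
  there is an~$h$ with $1\le h<m$ such that
  $$c(0)=\dotsb=c(h-1),\quad\text{while}\quad
    c(h-1),\ c(h),\ \dotsc,\ c(m)\ \text{are distinct.}$$
  Furthermore, a $t$-set $(F;a,b)$ is an edge if and only if
  $(F;b,a)$ is.
\end{lemma}

\begin{proof}
  No proper subset~$W$ of~$F$ is active.  So for such~$W$, every
  permutation of $P\cup Q$ is an automorphism of $W\cup P\cup Q$, and
  the colour of $(W;a,b)$ depends only on~$W$ and $a+b$.

  The number $E(F;a,L-a)$ is determined by~$c(a)$.  Up to an additive
  constant, it is the sum of $\binom{a}{i}\binom{L-a}{t-u-i}$ over
  those~$i$ for which $(F;i,t-u-i)$ is an edge.  It is therefore a
  polynomial in~$a$ of degree at most $t-u<L$.  It is not constant, as
  otherwise Lemma~\ref{lem:count} would make every permutation of
  $P\cup Q$ an automorphism of $F\cup P\cup Q$.  In particular, $c$ is
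  not constant.  We call~$a$ a \emph{jump} if $c(a-1)\ne c(a)$.

  For $0\le a\le L+1$, the set $Z_a=(F;a,L+1-a)$ has type
  \begin{equation}
    \label{eq:type}
    K+a\cdot c(a-1)+(L+1-a)\cdot c(a),
  \end{equation}
  where the multiset~$K$, which arises from deleting the points
  of~$F$, is independent of~$a$.  (Terms with coefficient zero are
  omitted.)  Form a cube by pairing the points of~$F$ with points
  of~$P$ and taking $L+1$ further pairs from $P\times Q$.  The
  vertices which meet~$F$ in a given proper subset all have one type,
  and half of them are even.  So for each type~$\tau$,
  Lemma~\ref{lem:tight}(iii) gives
  \begin{equation}
    \label{eq:alt}
    \sum_{a\,:\,Z_a\text{ has type }\tau}(-1)^a\binom{L+1}{a}=0.
  \end{equation}

  If $a$ is a jump, then by~\eqref{eq:type}, the only other~$Z_{a'}$
  which can have the type of~$Z_a$ is $Z_{L+1-a}$.  By~\eqref{eq:alt},
  it does have this type, and $a$ and $L+1-a$ have opposite parity.
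  Thus $L=2m$, and $c(L-i)=c(i)$ for $i=a-1$ and $i=a$.  As this holds
  at every jump, the jumps are placed symmetrically, and $c(L-i)=c(i)$
  for all~$i$.

  Next, the $Z_a$ have no more types than $c$ has values.  For any
  function of the type has the form~$\eps f$ with $f\in C_k$, and its
  value on~$Z_a$ is
  $$\kappa+af(c(a-1))+(L+1-a)f(c(a))$$
  for a constant~$\kappa$.  We can absorb~$\kappa$ by adding
  $\kappa/(L+1)$ to~$f$, so the dimension of the space of these
  functions of~$a$ is at most the number of values of~$c$.

  Suppose that there are $j$ jumps among $1,\dotsc,m$.  Then $c$ has
  at most $j+1$ values, while $Z_0$ and the sets~$Z_a$ at these jumps
  have $j+1$ different types.  So $c$ has exactly $j+1$ values, and no
  further types occur.  If $a<m$ were a jump and $a+1$ were not, then
  $Z_{a+1}$ would have type $K+(L+1)\cdot c(a)$ with $c(a)\ne c(0)$,
  which is a further type.  Hence these jumps are $h,h+1,\dotsc,m$ for
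  some~$h$, and $c(h-1),\dotsc,c(m)$ are distinct.

  If $h=m$, then $E(F;a,L-a)$ takes the same value at the $L$ points
  $a\ne m$.  This is impossible for a non-constant polynomial of
  degree less than~$L$, so $h<m$.

  For the final assertion, we may assume that $|P|=|Q|$.  A
  permutation which exchanges $P$ with~$Q$ and fixes~$F$ pointwise
  preserves the colours of $k$-sets, so it is an automorphism by
  Lemma~\ref{lem:count}.
\end{proof}

\begin{lemma}
  \label{lem:background}
  There is an $M_1\ge M_0$ such that the following hold for boxes of
  width at least~$M_1$.
  \begin{enumerate}
  \item If $|W|\le u$ and $(P)$ is a box over~$W$, then $W\cup P$
    contains no edge.
  \item If $|F|=u$ and $(P_1,\dotsc,P_r)$ is a box over~$F$ with
    $r\le3$, then every edge in $F\cup P_1\cup\dotsb\cup P_r$
    contains~$F$, and there is such an edge if and only if $F$ is
    active.
  \end{enumerate}
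\end{lemma}

\begin{proof}
  Let $|W|\le u$, and call a one-part box over~$W$ \emph{full} if the
  sets $(W;t-|W|)$ are edges.  If $(P,Q)$ is a box over~$W$ of width
  at least~$M_0$, then $(P)$ is full if and only if $(Q)$ is.  This is
  clear if $W$ is inactive, and otherwise it follows from the last
  part of Lemma~\ref{lem:two}.  By shrinking, there is an~$M_1$,
  independent of~$W$, such that the one-part boxes over~$W$ of width
  at least~$M_1$ are either all full or all not full.  Since
  $|W|\le t-1$, some image of~$\Omega_0$ under~$G$ contains~$W$, and
  this image supplies such a box which is not full.  Applying this
  conclusion to all subsets of~$W$ proves~(i).

  In~(ii), if $W\subseteq F$ is inactive, then by~(i), none of the
  $t$-sets $(W;a_1,\dotsc,a_r)$ is an edge.  As every proper subset
  of~$F$ is inactive, the result follows.
\end{proof}

\emph{All boxes will henceforth have width at least~$M_1$.}  The
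$k$-subsets of large sets containing no edges all have the same
colour, which we denote by~$0$.  We call the type $(k+1)\cdot0$
\emph{null}.  In the setting of Lemma~\ref{lem:two}, we now know that
$c(0)=0$ and $K=u\cdot0$.

\subsection{Two parts and a point}

\begin{lemma}
  \label{lem:point}
  Let $|F|=u$ and $U=F+w$, where $w\notin F$, and let $(P,Q)$ be a box
  over~$U$ on which $F$ is active.  Then no other $u$-subset of~$U$ is
  active on $(P,Q)$.  Furthermore, for exactly one of the two parts,
  the transposition of~$w$ with a point of that part is an
  automorphism of $U\cup P\cup Q$.
\end{lemma}

We will say that $w$ \emph{follows} this part.

\begin{proof}
  Write $L=2m$, where $m\ge2$ by Lemma~\ref{lem:two}.  Call a colour
  of $k$-sets, or a type, \emph{old} if it occurs in
  $(U-v)\cup P\cup Q$ for some $v\in U$.  We begin by describing these.

  Let $c_v(a)$ be the colour of $(U-v;a,2m-a)$.  If $U-v$ is inactive,
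  then $c_v(a)=0$ for all~$a$.  If it is active, then $c_v$ is
  described by Lemma~\ref{lem:two}, with $h=h_v$ say.  The non-null
  old types are therefore
  $$\tau_{v,i}=u\cdot0+i\cdot c_v(i-1)+(2m+1-i)\cdot c_v(i),$$
  where $U-v$ is active and $h_v\le i\le m$.  Each has a unique
  non-zero colour of multiplicity greater than~$m$, namely~$c_v(i)$,
  which we call its \emph{leading colour}.  Every non-zero old colour
  is a leading colour.  By Lemma~\ref{lem:tight}(ii), there are as
  many old types as old colours, so each non-zero old colour leads
  exactly one old type.  We may therefore define the \emph{level} of
  both $c_v(i)$ and $\tau_{v,i}$ to be~$i$; the colour~$0$ and the
  null type are given level~$0$.  We note three consequences.
  \begin{itemize}
  \item[(a)] An old type has at most $2m+1$ non-zero entries.
  \item[(b)] An old type which contains a colour of level~$m$ has
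    $m+1$ entries of level~$m$ and $m$ entries of level $m-1$, and its
    other entries are~$0$.  (This uses $h_v<m$.)
  \item[(c)] Two distinct old types differ in more than $m$ entries.
    For if the level of the first is at least that of the second, then
    the leading colour of the first does not occur in the second.
  \end{itemize}

  Let $d(a)$ be the colour of $(U;a,2m-1-a)$.  For $0\le a\le2m$, the
  set $Y_a=(U;a,2m-a)$ has type
  \begin{equation}
    \label{eq:top}
    \sum_{v\in U}c_v(a)+a\cdot d(a-1)+(2m-a)\cdot d(a).
  \end{equation}
  We claim that every $d(a)$ is old.  Suppose instead that $d$ takes a
  value~$\gamma$ which is not old.  Form a cube by pairing the points
  of~$U$ with points of~$P$ and taking $2m$ further pairs from
  $P\times Q$.  The vertices not containing~$U$ have old types, so for
  each type~$\tau$ containing~$\gamma$,
  \begin{equation}
    \label{eq:alt2}
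    \sum_{a\,:\,Y_a\text{ has type }\tau}(-1)^a\binom{2m}{a}=0.
  \end{equation}
  If $d$ is not constant, choose~$a$ with $0<a<2m$ such that exactly
  one of $d(a-1)$ and $d(a)$ is~$\gamma$.  Comparing multiplicities
  of~$\gamma$, we see that only $Y_a$ and $Y_{2m-a}$ can have the type
  of~$Y_a$.  Their terms in~\eqref{eq:alt2} have the same sign, which
  is a contradiction.  If $d$ is constant, then $Y_m$ is the only one
  of the~$Y_a$ whose type contains a colour of level~$m$, and this
  also contradicts~\eqref{eq:alt2}.  The claim follows.  By
  Lemma~\ref{lem:tight}(ii) applied to $U\cup P\cup Q$, every~$Y_a$
  has an old type as well.

  Let $\alpha\ge1$ be the number of active $u$-subsets of~$U$.  When
  $a=m$, the first sum in~\eqref{eq:top} consists of $\alpha$ colours
  of level~$m$ together with zeros.  By~(b), exactly one of $d(m-1)$
  and $d(m)$ has level $m-1$, and exchanging the names of $P$ and~$Q$
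  if necessary, we may assume that it is $d(m-1)$.  Then either $d(m)$
  has level~$m$ and $\alpha=1$, or $d(m)=0$ and $\alpha=m+1$.  In the
  latter case, the type of $Y_{m-1}$ contains $m+1$ non-zero colours
  $c_v(m-1)$ and also $m+1$ copies of $d(m-1)$, contrary to~(a).  So
  $\alpha=1$, which is the first assertion of the lemma.

  Put $c=c_w$.  The type of~$Y_m$ is $\tau_{w,m}$, so $d(m-1)=c(m-1)$
  and $d(m)=c(m)$.  Now compare the old types of $Y_a$ and
  $(F;a,2m+1-a)$, which are
  \begin{align*}
    &u\cdot0+c(a)+a\cdot d(a-1)+(2m-a)\cdot d(a),\\
    &u\cdot0+c(a)+a\cdot c(a-1)+(2m-a)\cdot c(a).
  \end{align*}
  If $0<a<m$ and $d(a)=c(a)$, then they differ in at most $a$ entries,
  so they are equal by~(c), and $d(a-1)=c(a-1)$.  Likewise, if
  $m<a<2m$ and $d(a-1)=c(a-1)$, then $d(a)=c(a)$.  By induction in
  both directions, $d(a)=c(a)$ for $0\le a\le2m-1$.

  This says that the transposition of~$w$ with a point of~$Q$
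  preserves the colours of the $k$-sets containing~$F$.  The other
  $k$-subsets of $U\cup P\cup Q$ contain no edges, since $\alpha=1$.
  So the transposition is an automorphism by Lemma~\ref{lem:count}.
  If the same were true for~$P$, then every permutation of $P\cup Q$
  would be an automorphism, and $F$ would not be active.
\end{proof}

\subsection{Three parts}

If $(P_1,P_2,P_3)$ is a box over a $u$-set~$F$, then $(P_1,P_2)$ is a
box over $F+w$ for each $w\in P_3$.  So if $F$ is active on
$(P_1,P_2)$, then the points of~$P_3$ either all follow~$P_1$ or all
follow~$P_2$.

\begin{lemma}
  \label{lem:three}
  Let $|F|=u$, and let $(P_1,P_2,P_3)$ be a box over~$F$.
  \begin{enumerate}
  \item If $F$ is active on this box, then it is active on some pair
    of its parts.
  \item If $F$ is active on $(P_1,P_2)$ and the points of~$P_3$
    follow~$P_1$, then $F$ is active on $(P_2,P_3)$ but not on
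    $(P_1,P_3)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For a triple $y$ of non-negative integers, write $|y|$ for its sum
  and $\psi(y)=E(F;y)$.  Let $e_1$, $e_2$ and~$e_3$ be the unit
  vectors.

  If $|z|=L+1$ and $Z=(F;z)$, let $\Gamma(z)$ be the complete graph on
  $Z\setminus F$ in which each pair $\{x,x'\}$ is labelled with the
  number $E(Z-x-x')$.  Two of its points are \emph{twins} if they are
  equal or their transposition preserves the labels.  This is an
  equivalence relation, and points in the same part are twins.  We
  call~$z$ \emph{exceptional} if there are three twin classes.

  If $(F;z)$ and $(F;z')$ have the same colour, then
  $\Gamma(z)\cong\Gamma(z')$.  Indeed, the two sets are isomorphic.
  In each of them, the points lying in every edge include~$F$, and
  they can be permuted arbitrarily by automorphisms.  So the
  isomorphism can be chosen to map~$F$ to itself.

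  Call a triple~$y$ with $|y|=L$ a \emph{wall} if the numbers
  $\psi(y-e_i)$, for those~$i$ with $y_i>0$, are not all equal.  The
  wall \emph{isolates}~$i$ if $y_i>0$ and $\psi(y-e_i)$ differs from
  each of the others.  For any~$l$, these numbers are the labels on
  the pairs of $\Gamma(y+e_l)$ which contain the added point.  So if
  $\psi(y-e_i)\ne\psi(y-e_j)$, then parts $i$ and~$j$ are not twins in
  $\Gamma(y+e_l)$.

  \smallskip
  \emph{Claim: if $z$ is exceptional, then $z=(s,s,s)+e_i$ for
    some~$i$, where $L=3s$, and $(s,s,s)$ is not a wall.}
  \smallskip

  Let $\mathcal{C}$ be the set of those~$z'$ for which $(F;z')$ has
  the colour of $(F;z)$.  Comparing the sizes of twin classes, we see
  that every such~$z'$ is a rearrangement of~$z$.  Define a linear
  functional on the forms of degree $L+1$ in $X_1$, $X_2$, $X_3$ by
  sending the monomial $X^{z'}$ to~$1$ if $z'\in\mathcal{C}$ and
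  to~$0$ otherwise.  Form a cube by pairing the points of~$F$ with
  points of~$P_1$, and taking $j$ further pairs from $P_1\times P_3$
  and $L+1-j$ from $P_2\times P_3$.  The vertices not containing~$F$
  contain no edges, unlike $(F;z)$.  So Lemma~\ref{lem:tight}(iii)
  says that our functional annihilates
  $(X_1-X_3)^j(X_2-X_3)^{L+1-j}$.  It therefore annihilates
  $(\lambda_1X_1+\lambda_2X_2+\lambda_3X_3)^{L+1}$ whenever
  $\lambda_1+\lambda_2+\lambda_3=0$.  The members of~$\mathcal{C}$
  all have the same multinomial coefficient, so taking $\lambda$ to be
  a rearrangement of $(-2,1,1)$ gives
  \begin{equation}
    \label{eq:minus2}
    \sum_{z'\in\mathcal{C}}(-2)^{z'_i}=0\qquad(i=1,2,3).
  \end{equation}
  Adding these equations, we find that
  $(-2)^{z_1}+(-2)^{z_2}+(-2)^{z_3}=0$.  Divisibility by~$2$ shows
  that the least exponent~$s$ occurs twice, and the remaining exponent
  is then $s+1$.  Here $s\ge1$, since there are three classes.  Each
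  sum in~\eqref{eq:minus2} has terms of both signs, so $\mathcal{C}$
  contains all three of the triples $y+e_i$, where $y=(s,s,s)$.  An
  isomorphism between the graphs $\Gamma(y+e_i)$ respects the largest
  twin class, and the pairs inside that class have label
  $\psi(y-e_i)$.  These three numbers are therefore equal, which
  proves the claim.

  We can now \emph{slide} walls, as follows.  Suppose that a wall~$y$
  isolates~$2$, that $y_1>0$, and that parts $1$ and~$3$ are twins in
  $\Gamma(y+e_3)$.  Then $y+e_3-e_1$ is also a wall isolating~$2$.
  For at a point of part~$3$ in this graph, the label towards part~$2$
  differs from the labels towards all the remaining points, and so the
  same is true at a point of part~$1$.  Note that if $y_3>0$, then
  part~$2$ is a twin of neither of the others, so the condition on
  twins holds automatically unless $y+e_3$ is exceptional.

  We prove~(i).  The function~$\psi$ is not constant on the triples
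  with sum $L-1$.  For otherwise every permutation of
  $P_1\cup P_2\cup P_3$ would preserve~$E$ on $(k-1)$-sets, and as
  $t\le k-1$, Lemma~\ref{lem:count} would show that $F$ is inactive.
  Any two such triples are joined by steps of the form $e_i-e_j$, so
  there is a wall~$y$.  If some coordinate of~$y$ is zero, then $F$ is
  active on the other two parts, and we are done.  Otherwise, we may
  number the parts so that $y$ isolates~$2$ and $y_3\ge y_1$.  If
  $y+e_3$ were exceptional, then its largest coordinate would be the
  third, so $y=(s,s,s)$, contrary to the claim.  We can therefore
  slide~$y$, and continue to do so until its first coordinate is zero.

  For~(ii), the same argument applied to $(P_1,P_2)$ gives a wall
  $(a,b,0)$, where $a,b\ge1$ and $a+b=L=2m$.  By the symmetry in
  Lemma~\ref{lem:two}, we have $a\ne b$, and $(b,a,0)$ is also a wall,
  so we may assume that $b\ge m+1$.  As the points of~$P_3$
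  follow~$P_1$, parts $1$ and~$3$ are twins in $\Gamma(a,b,1)$, and we
  can slide once.  No triple with second coordinate~$b$ is
  exceptional, since $b>L/3+1$.  So we can go on sliding until we
  reach the wall $(0,b,a)$.  At the last step, parts $1$ and~$3$ are
  twins in $\Gamma(1,b,a)$, while parts $2$ and~$3$ are not.  We have
  thus shown, under the hypotheses of~(ii), that
  \begin{equation}
    \label{eq:partner}
    \text{$F$ is active on $(P_2,P_3)$, and the points of $P_1$
      follow $P_3$.}
  \end{equation}

  Finally, suppose that $F$ is active on $(P_1,P_3)$, and
  apply~\eqref{eq:partner} with the parts renumbered.  If the points
  of~$P_2$ follow~$P_1$, we deduce that those of~$P_1$ follow~$P_2$
  rather than~$P_3$.  If the points of~$P_2$ follow~$P_3$, we deduce
  that those of~$P_3$ follow~$P_2$ rather than~$P_1$.  Either way, we
  have a contradiction.
\end{proof}

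Thus a $u$-set is active on either none or two of the pairs among any
three parts.  By comparing every part with a fixed one, we deduce:

\begin{corollary}
  \label{cor:cut}
  The parts of any box over a $u$-set~$F$ can be divided into two
  classes, one possibly empty, so that $F$ is active on a pair of
  parts if and only if they lie in different classes.\qed
\end{corollary}

\section{The remaining case (II): Two blocks}
\label{sec:blocks}

\begin{proposition}
  \label{prop:blocks}
  If the sets $R(T)$ are infinite, then $k$ is even and $G$ preserves
  a partition into two blocks.
\end{proposition}

\begin{proof}
  By the definition of~$u$ and Lemma~\ref{lem:three}(i), every $u$-set
  is active on two-part boxes of arbitrarily large width.

  We first show that $u=0$.  If not, take a $(u+1)$-set~$U$ and
  distinct $u$-subsets $F$ and~$F'$ of it.  Choose a very wide
  two-part box on which $F$ is active and another on which $F'$ is
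  active, and shrink them to a four-part box over~$U$.  By
  Corollary~\ref{cor:cut}, each of $F$ and~$F'$ divides the four parts
  into two non-empty classes.  The pairs separated by the first
  division form a connected graph on the four parts, so one of them is
  also separated by the second.  Both $F$ and~$F'$ are active on this
  pair, contrary to Lemma~\ref{lem:point}.  Hence $u=0$, and $k=L$ is
  even by Lemma~\ref{lem:two}.  We now simply call a two-part box
  active if $\emptyset$ is active on it.

  Choose $M_2\ge M_1$ such that any four sets of size~$M_2$ can be
  shrunk to a box over~$\emptyset$ of width~$M_1$.  Say that
  $\Delta\subseteq\Omega$ is \emph{good on} a set~$D$ if the following
  holds: whenever $(S_1,S_2)$ is a box over~$\emptyset$ of width at
  least~$M_2$, each of whose parts lies in $D\cap\Delta$ or in
  $D\setminus\Delta$, it is active if and only if exactly one of its
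  parts lies in~$\Delta$.

  Let $D$ be finite.  By shrinking, there is an active box $(P,Q)$
  over~$D$ of width at least~$M_2$.  We claim that the set~$\Delta$ of
  those points of~$D$ which follow~$P$ is good on~$D$.  Given
  $(S_1,S_2)$ as above, shrink $(S_1,S_2,P,Q)$ to a box; this does not
  change which part a point follows.  In the division of
  Corollary~\ref{cor:cut}, $P$ and~$Q$ lie in different classes.  By
  Lemma~\ref{lem:three}(ii), $S_i$ lies in the class of~$P$ if
  $S_i\subseteq\Delta$, and in the class of~$Q$ otherwise.  This
  proves the claim.

  Being good on~$D$ depends only on $\Delta\cap D$, and it passes to
  subsets of~$D$.  So by the compactness of $\{0,1\}^\Omega$, some
  set~$\Delta$ is good on every finite set, and hence on~$\Omega$.  An
  arbitrarily wide active box can be shrunk until each part lies
  inside or outside~$\Delta$, so both $\Delta$ and
  $\Omega\setminus\Delta$ are infinite.

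  For any $g\in G$, the set $g\Delta$ is also good on~$\Omega$.  The
  sets $\Delta$ and $g\Delta$ cut~$\Omega$ into four cells.  Choose
  $M_3$ such that any two sets of size~$M_3$ can be shrunk to a box
  over~$\emptyset$ of width~$M_2$.  Two cells which are separated by
  just one of $\Delta$ and $g\Delta$ cannot both have $M_3$ or more
  points, since they would then contain a box which is both active and
  inactive.  As some cell is infinite, it follows that $g\Delta$
  differs either from~$\Delta$ or from $\Omega\setminus\Delta$ in
  fewer than $2M_3$ points.

  The elements~$g$ for which $g\Delta$ differs finitely from~$\Delta$
  thus form a subgroup~$G_0$ of index at most two.  We finish with a
  standard fixed-point argument (for a stronger result on nearly
  invariant sets, see~\cite{BPP}).  The group~$G_0$ acts by isometries
  on the real affine Hilbert space $1_\Delta+\ell^2(\Omega)$, and the
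  orbit of~$1_\Delta$ is bounded.  The centre of the unique smallest
  closed ball containing this orbit is a $G_0$-invariant function
  on~$\Omega$.  It is not constant, because $\Delta$ and its
  complement are both infinite.  So $G_0$ is intransitive.  Since $G$
  is transitive, $G_0$ has index two and has exactly two orbits, and
  these are the required blocks.
\end{proof}

Propositions \ref{prop:steiner} and~\ref{prop:blocks} together show
that a transitive group with $n_k=n_{k+1}<\infty$ is either
$(k-1)$-homogeneous or as in Theorem~\ref{thm:main}(ii).

\section{Intransitive groups}
\label{sec:intransitive}

We return to the colouring by orbits, and recover Cameron's
description of the intransitive case.

\begin{proposition}
  \label{prop:intransitive}
  If $G$ is intransitive and $n_k=n_{k+1}<\infty$, where $k\ge1$, then
  alternative~\textup{(i)} of Theorem~\ref{thm:main} holds.
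\end{proposition}

\begin{proof}
  Since $n_1$ is finite, there is an infinite orbit~$\Omega'$; let
  $\Phi$ be its complement.  If $|\Phi|\ge k+1$, then a cube with
  pairs from $\Phi\times\Omega'$ has just one vertex inside~$\Omega'$,
  contrary to Lemma~\ref{lem:tight}(iii).  So $1\le|\Phi|\le k$.

  Let $n'_i$ be the number of orbits on $i$-subsets of~$\Omega'$.
  Then $n'_k=n'_{k+1}$ by Lemma~\ref{lem:tight}(ii).  Given an
  invariant function~$f$ on the $k$-subsets of~$\Omega'$, define
  $f^*\in V_{k+1}(G)$ by $f^*(Z)=f(Z\setminus\Phi)$ if
  $|Z\cap\Phi|=1$, and $f^*(Z)=0$ otherwise.  Write $f^*=\eps f'$ with
  $f'\in V_k(G)$.  By Proposition~\ref{prop:kantor}, $f'$ vanishes on
  the $k$-subsets of~$\Omega'$, so for any such subset~$Y$ and any
  $v\in\Phi$,
  $$f(Y)=f^*(Y+v)=\sum_{x\in Y}f'(Y-x+v).$$
  Averaging over~$v$ expresses~$f$ as $\eps$ times an invariant
  function on the $(k-1)$-subsets of~$\Omega'$.  Hence
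  $n'_{k-1}=n'_k=n'_{k+1}$.

  Suppose that this common value exceeds~$1$, so that $k\ge3$.  By the
  transitive case, $k$ is even and $G$ is imprimitive on~$\Omega'$.
  But the transitive case applied to the odd number $k-1$ shows that
  $G$ is $(k-2)$-homogeneous on~$\Omega'$.  As $k\ge4$, it is then
  $2$-homogeneous and so primitive, a contradiction.  Thus
  $n'_{k+1}=1$.
\end{proof}

\section{The $(k-1)$-homogeneous groups}
\label{sec:examples}

Only the bound in alternative~(iii) remains to be proved.

\begin{proposition}
  \label{prop:bound}
  If $G$ is $(k-1)$-homogeneous and $n_k=n_{k+1}<\infty$, then some
  $(k+1)$-set contains a representative of every orbit on $k$-sets.
  In particular, $n_k\le k+1$.
\end{proposition}

\begin{proof}
  Put $r=n_k$.  By a Ramsey-type result of Cameron
  (\cite[Prop.~1.10]{CameronBook}, quoted as
  \cite[Lemma~4.1]{Gilbey}), we can number the orbits on $k$-sets as
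  $c_1,\dotsc,c_r$ and find infinite sets $X_1,\dotsc,X_r$ such that
  $c_i$ is the last orbit represented in~$X_i$.  By
  Lemma~\ref{lem:tight}(ii), exactly $r-1$ of the $r$ types occur in
  the sets $X_1,\dotsc,X_{r-1}$, and none of these contains~$c_r$.  So
  only one type contains~$c_r$.  Any other orbit has a representative
  sharing $k-1$ points with a given representative of~$c_r$, and so it
  occurs in that type.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

All three alternatives occur.  For~(i), take the setwise stabiliser of
a non-empty set of at most $k$ points in the infinite symmetric
group~$S$.  For~(ii), both $S\Wr S_2$ and $S_2\Wr S$ have
$n_i=\lfloor i/2\rfloor+1$, so they give equality for every even~$k$.
For~(iii), besides the $(k+1)$-homogeneous groups, there are
well-known primitive groups with $n_{k-1}=1$ and $n_k=n_{k+1}=2$.  The
automorphism group of the dense local order is an example with $k=3$
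(see~\cite{C81,CameronBook}).  The affine group of an
infinite-dimensional space over the field of two elements is one with
$k=4$: a $4$-set is a plane or is affinely independent, and a $5$-set
contains exactly one plane or is affinely independent.  Cameron's
group whose orbits are counted by boron trees~\cite{C83} is an example
with $k=6$.  So the theorem becomes false if $k-1$ is replaced by~$k$,
and the weak inequality in Corollary~\ref{cor:strict} is needed.

We have not determined all of the groups in~(iii).  Our argument uses
the inequality $t<k$ in an essential way, and the examples above show
that it must.  In particular, we do not know whether a primitive group
with $1<n_k=n_{k+1}<\infty$ necessarily has $n_k=2$, nor whether such
groups exist for arbitrarily large~$k$.

\end{document}
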